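\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Kl}{\mathrm{Kl}}
\newcommand{\dist}{\mathrm{dist}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Non-vanishing of cyclotomic twists for almost all newforms,\\
and isogenies over cyclotomic $\Z_p$-extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite set of primes and $\psi$ a primitive Dirichlet character
whose conductor $m$ is a product of primes in $S$.
For squarefree $N$ prime to $S$, we prove that the central value $L(f,\psi,1)$
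vanishes for only $O(N^{\eps}(1+N^2/m))$ newforms $f$ of weight two and level $N$.
Hence, for every individual $\psi$ with $m\ge N^{1+\delta}$,
non-vanishing holds for $100\%$ of the newforms, with a power saving.
Nothing is assumed about Hecke fields.
As an application, for large primes $N$, all points of $X_0(N)$ of bounded degree over the
cyclotomic $\Z_p$-extension of $\Q$ have degree $O(N^{3/2+\eps})$ over $\Q$.
\end{abstract}

\section{Introduction}

Let $H(N)$ be the set of normalized newforms of weight two on $\Gamma_0(N)$.
For squarefree $N$ we have $\sharp H(N)\sim \varphi(N)/12$.
Given a primitive Dirichlet character $\psi$ of conductor $m$ prime to $N$, put
$$
Z(N,\psi):=\{f\in H(N)\mid L(f,\psi,1)=0\}.
$$
If $\psi^2\neq 1$, no vanishing is forced by the functional equation,
and the philosophy of Katz and Sarnak \cite{KS} predicts that
\begin{equation}
\label{expect}
\sharp Z(N,\psi)=o(\sharp H(N))\qquad (N\to\infty).
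\end{equation}
For fixed $\psi$ and prime $N$, Duke \cite{Du} found $\gg N/\log^2N$ forms outside $Z(N,\psi)$.
Mollified moments give a positive proportion of non-vanishing in families of this kind
(see \cite{KM}, \cite{IS}), but they do not give density one.
In the opposite regime, where $f$ is fixed, Rohrlich \cite{Ro} showed that
only finitely many twists unramified outside a given finite set can vanish.
His method, developed further by Chinta \cite{Ch},
is to average over the conjugates of $\psi$ over the Hecke field $K_f$ of $f$.
It requires $m$ to be large compared with both $N$ and $[K_f:\Q]$;
a direct implementation needs $m\gg N^{5+\eps}$ (Proposition \ref{pointwise}).

The aim of this paper is to prove \eqref{expect}, with a power saving,
for every character in a cyclotomic tower as soon as $m\ge N^{1+\delta}$.
This is essentially the whole range in which $\psi$ is guaranteed to have
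non-trivial conjugates over $K_f$,
because $[K_f:\Q]$ may be of size $N$.
We know of no earlier density one result in this range.

Fix a finite set $S$ of primes, and call a positive integer an \emph{$S$-number}
if all its prime factors lie in $S$.

\begin{theorem}
\label{MT1}
Let $N$ be squarefree and prime to $S$, and let $\psi$ be a primitive character
whose conductor $m$ is an $S$-number. For any $\eps>0$ we have
$$
\sharp Z(N,\psi)\ll_{S,\eps} N^{\eps}\left(1+\frac{N^2}{m}\right).
$$
\end{theorem}

This bounds the analytic rank of $J_0(N)$ over cyclotomic fields; see Corollary \ref{rank}.
In most towers, the proof also reaches much smaller conductors.

\begin{theorem}
\label{MT2}
Let $0<\eta,\delta<1$, and let $N$ be squarefree, prime to $S$,
and large in terms of $S,\eta,\delta$.
With at most $4/(\eta\delta)$ exceptions, the primes $p\in S$ have the following property:
$$
\sharp Z(N,\psi)\le \delta\cdot\sharp H(N)
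$$
for every primitive $\psi$ whose conductor is a power of $p$ and at least $N^{\eta}$.
\end{theorem}

The power saving has a Diophantine consequence.
Let $\Q_{\infty}=\bigcup_n\Q_n$ be the cyclotomic $\Z_p$-extension of $\Q$.
By the theorems of Kato \cite{Ka} and Rohrlich, the group $J_0(N)(\Q_\infty)$ is finitely generated,
and so $X_0(N)$ acquires no new points beyond some layer if its genus is positive.
The next result locates such a layer.

\begin{theorem}
\label{MT3}
Fix a prime $p$, an integer $d\ge 1$ and $\eps>0$.
For every sufficiently large prime $N$, a point of $X_0(N)$ of degree at most $d$ over $\Q_\infty$
has degree at most $d$ over a layer $\Q_n$ with
$$
[\Q_n:\Q]\le N^{3/2+\eps}.
$$
In particular, an elliptic curve $E$ which has a rational $N$-isogeny
over an extension of $\Q_\infty$ of degree at most $d$
satisfies $[\Q(j(E)):\Q]\le dN^{3/2+\eps}$.
\end{theorem}

Our results fall short of the full expectations in two respects.
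We do not prove \eqref{expect} for a fixed character $\psi$,
and Theorem \ref{MT3} does not show that the isogenies in question fail to exist.
Moreover, the constants are ineffective, since we use Ridout's theorem.

For Theorem \ref{MT1}, we observe that the Galois average of Rohrlich need not be evaluated
for each $f$. Near the threshold it has only $N^{\delta}$ terms, but it is enough
to bound its variance as $f$ and $\psi$ vary together.
We reduce this to counting pairs of nearby points on horocycles in $X_0(N)$.
For Theorem \ref{MT3}, we show by a $p$-adic argument that a new point in $\Q_n$
forces about $\sqrt N$ twists to vanish.

\vspace{3mm}
\noindent
{\bf Notation:}
We write $f=\sum a_n(f)e(nz)$, where $e(z)=e^{2\pi iz}$; thus $a_n(f)\ll n^{1/2+\eps}$.
The symbol $\sum^*$ denotes a sum over invertible residue classes,
and $\dist$ is the hyperbolic distance on the upper half plane $\mathbb H$.
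We put $\|f\|^2=\int_{\Gamma_0(N)\backslash\mathbb H}|f|^2dx\,dy$.
Implied constants may depend on $S$ and $\eps$, and in Section \ref{curves} also on $p$ and $d$.
The value of $\eps>0$ may change from line to line.

\section{Evaluations of some mean values for newforms}
\label{mean}

In this section and the next, $N$ is squarefree and prime to $S$, and $m$ is an $S$-number.
We need the following standard estimates
(see \cite[Chapters 5, 7 and 14]{IK}).
For $f\in H(N)$ we have $\|f\|^2\ll N^{1+\eps}$.
Together with the large sieve inequality for Fourier coefficients, this gives
\begin{equation}
\label{sieve}
\sum_{f\in H(N)}\Bigl|\sum_{n\le X}b_n\frac{a_n(f)}{\sqrt n}\Bigr|^2
\ll (NX)^{\eps}(N+X)\sum_{n\le X}|b_n|^2
\end{equation}
for all $b_n\in\C$. For $b$ prime to $m$, the Weil--Estermann bound reads
\begin{equation}
\label{weil}
\Kl(b):=\sum_{xy\equiv b\ \mathrm{mod}\ m}e\Bigl(\frac{x+y}{m}\Bigr)\ll m^{1/2+\eps}.
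\end{equation}

Let $\psi$ be primitive modulo $m$.
The root number of $f\otimes\psi$ is $w_f\psi(N)\tau(\psi)^2/m$, where $w_f=\pm1$
is that of $f$, and we have $\tau(\psi)^2=\sum_b^*\psi(b)\Kl(b)$.
Hence, if $YY'=Nm^2$, the functional equation yields
\begin{equation}
\label{afe}
L(f,\psi,1)=\sum_{n\ge1}\frac{a_n(f)\psi(n)}{n}e^{-2\pi n/Y}
+\sideset{}{^*}\sum_{r\ \mathrm{mod}\ m}\psi(r)K_f(r,Y'),
\end{equation}
where $\bar N$ is the inverse of $N$ modulo $m$ and
$$
K_f(r,Y'):=\frac{w_f}{m}\sum_{(n,m)=1}\frac{a_n(f)}{n}\Kl(rn\bar N)e^{-2\pi n/Y'}.
$$

\begin{lemma}
\label{fourier}
Put $c_f(r):=A_f(r)+B_f(r)+K_f(r,N)$, where
\begin{align*}
A_f(r)&:=\sum_{n\equiv r\ \mathrm{mod}\ m}\frac{a_n(f)}{n}e^{-2\pi n/m},\\
B_f(r)&:=\frac{2\pi}{m}\int_{1/m^2}^{1/m}\ \sideset{}{^*}\sum_{a\ \mathrm{mod}\ m}
e\Bigl(-\frac{ar}{m}\Bigr)f\Bigl(\frac am+iy\Bigr)dy.
\end{align*}
Then $L(f,\psi,1)=\sum_r^*\psi(r)c_f(r)$ for every primitive $\psi$ modulo $m$.
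\end{lemma}

\begin{proof}
Since $\psi$ is primitive, we have
$m^{-1}\sum^*_r\sum^*_a\psi(r)e(a(n-r)/m)=\psi(n)$ for all $n$. Therefore
$$
\sideset{}{^*}\sum_r\psi(r)B_f(r)
=\sum_{n\ge1}\frac{a_n(f)\psi(n)}{n}\bigl(e^{-2\pi n/m^2}-e^{-2\pi n/m}\bigr).
$$
Now take $(Y,Y')=(m^2,N)$ in \eqref{afe}.
\end{proof}

Let $\delta(r)$ be $1$ if $r\equiv 1\bmod m$ and $0$ otherwise.
The key estimate is the following.

\begin{theorem}
\label{key}
Let $q$ be a divisor of $m$, and let $U\subset(\Z/m\Z)^\times$ be the inverse image of a subgroup
of order $h$ of $(\Z/q\Z)^\times$. Then
$$
\sum_{f\in H(N)}\sum_{r\in U}|c_f(r)-\delta(r)|^2\ll_h (Nm)^{\eps}\Bigl(1+\frac Nq\Bigr).
$$
\end{theorem}

We prepare two lemmas for the term $B_f$.
The first is a familiar geometric form of the large sieve.

\begin{lemma}
\label{points}
For finitely many $z_j=x_j+iy_j\in\mathbb H$ and $b_j\in\C$ with $|b_j|\le1$, we have
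$$
\sum_{f\in H(N)}\Bigl|\sum_jb_jy_jf(z_j)\Bigr|^2\ll N^{1+\eps}\cdot
\sharp\{(j,j',\gamma)\mid \gamma\in\Gamma_0(N),\ \dist(\gamma z_j,z_{j'})\le1\}.
$$
\end{lemma}

\begin{proof}
Let $\mathcal N$ be the cardinality on the right, and let $\nu(z)$ be the number of pairs $(j,\gamma)$
with $\dist(\gamma z_j,z)\le 1/2$.
For the hyperbolic measure $\mu$ on $\Gamma_0(N)\backslash\mathbb H$ we have
$\int\nu^2d\mu\ll\mathcal N$.
For any cusp form $g$ of weight two, the mean value inequality gives
$$
\Bigl|\sum_jb_jy_jg(z_j)\Bigr|\ll\int \nu(z)\,\mathrm{Im}(z)|g(z)|\,d\mu\ll\mathcal N^{1/2}\|g\|.
$$
Apply Bessel's inequality to this functional and the orthonormal system $f/\|f\|$,
and use $\|f\|^2\ll N^{1+\eps}$.
\end{proof}

\begin{lemma}
\label{count}
Let $m=qM$ and $m^{-2}\le y\le m^{-1}$, and put $z_a=a/m+iy$.
The number of triples $(a,a',\gamma)$ with $1\le a,a'\le m$ and $\gamma\in\Gamma_0(N)$ such that
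$$
(aa',m)=1,\qquad a\equiv a'\bmod M,\qquad \dist(\gamma z_a,z_{a'})\le 1
$$
is $\ll (Nm)^{\eps}m(1+q/N)$.
\end{lemma}

\begin{proof}
Write $\gamma=\left(\begin{smallmatrix}A&B\\c&D\end{smallmatrix}\right)$ and
$$
\begin{pmatrix}1&-a'/m\\0&1\end{pmatrix}\gamma\begin{pmatrix}1&a/m\\0&1\end{pmatrix}
=\begin{pmatrix}v/m&w/m^2\\c&u/m\end{pmatrix}.
$$
Then $u,v,w$ are the integers
$$
u=ca+Dm,\quad v=Am-ca',\quad w=m(Aa+Bm)-a'u=av+m(Bm-Da'),
$$
and $uv-cw=m^2$. The displayed matrix moves $iy$ by a distance at most $1$, so
$$
u,v\ll m,\qquad c\ll 1/y\le m^2,\qquad w\ll m^2y\le m.
$$
If $c\neq0$, the triple is determined by $(a,c,u,v)$.
Indeed, these determine $D$, hence $A$ modulo $c$, hence $a'=(Am-v)/c$ modulo $m$,
and then $A$ and $B$.

\begin{itemize}
\item Suppose $c=0$. Up to sign, $\gamma$ is the translation by $B$, and $a-a'+Bm\ll1$.
This gives $O(m)$ triples.

\item Suppose $c\ne0$ and $w=0$.
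The two formulas for $w$ show that $m$ divides $u$ and $v$.
As $uv=m^2$, we may assume $u=v=m$ after changing the sign of $\gamma$.
Then $c=mc_1$ with $N\mid c_1$ and $0<|c_1|\ll m$, and $D=1-c_1a$.
The equation $w=0$ gives $a-a'+c_1aa'\equiv0\bmod m$, whence $M\mid c_1$.
There are $O(m/(NM))=O(q/N)$ choices of $c$, and thus $O(mq/N)$ triples.

\item Suppose $cw\neq0$. Fix $t=(c,m)$, for which there are $O(m^\eps)$ choices.
Both $u$ and $v$ are divisible by $t$, and $s=u+v\equiv c(a-a')\bmod m$ is divisible by $M$.
So there are $O(\min\{q,m/t\})$ choices of $s$.
Given $s$, we have $u(s-u)\equiv m^2\bmod N$.
Since $N$ is squarefree and prime to $t$, this leaves
$O(N^\eps(1+m/(tN)))$ choices of $u$.
The integer $c$ divides $uv-m^2\ne0$, so it takes $O(m^\eps)$ values.
Finally, the congruence $ca\equiv u\bmod m$ leaves at most $t$ choices of $a$.
We conclude by
$$
t\cdot\min\Bigl\{q,\frac mt\Bigr\}\Bigl(1+\frac m{tN}\Bigr)\le m+\frac{mq}{N}.\qedhere
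$$
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
The set $U$ lies in $h$ classes modulo $q$, so $\sharp U\ll m/q$.
We treat the three parts of $c_f$ separately.

By the $p$-adic Roth theorem of Ridout \cite{Ri}, if $P\in\Z[X]$ has no multiple root,
the largest $S$-number dividing a non-zero value $P(n)$, $n\ge 1$, is $O_P(n^{1+\eps})$
(see \cite{BEG}). Taking $P=X^h-1$, we find
\begin{equation}
\label{ridout}
n\gg q^{1-\eps}\qquad\text{if $n>1$ and $(n\bmod m)\in U$.}
\end{equation}
For $1\le r\le m$, the terms of $A_f(r)$ with $n>m$ contribute $O(m^{-1/2+\eps})$.
Since also $e^{-2\pi/m}=1+O(1/m)$, we obtain
$$
\sum_{r\in U}|A_f(r)-\delta(r)|^2\ll m^{\eps}\Bigl(\frac1q+\sum_{r\in U,\ 1<r\le m}\frac1r\Bigr)
\ll\frac{m^\eps}{q}.
$$
Summation over $f$ gives $O(m^\eps N/q)$.

Next, a dyadic decomposition together with \eqref{sieve} and \eqref{weil} gives
$\sum_f|K_f(r,N)|^2\ll(Nm)^\eps N/m$ for each $r\in U$.
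Summation over $r$ gives $O((Nm)^\eps N/q)$.

It remains to estimate $B_f$. Put $M=m/q$ and fix an integer $r_0$ representing
one of the $h$ classes. For any complex numbers $F_a$, orthogonality gives
$$
\sum_{k\ \mathrm{mod}\ M}\Bigl|\sideset{}{^*}\sum_{a\ \mathrm{mod}\ m}
e\Bigl(-\frac{a(r_0+qk)}{m}\Bigr)F_a\Bigr|^2
=M\sum_{b\ \mathrm{mod}\ M}\Bigl|\sideset{}{^*}\sum_{\substack{a\ \mathrm{mod}\ m\\ a\equiv b\ \mathrm{mod}\ M}}
e\Bigl(-\frac{ar_0}{m}\Bigr)F_a\Bigr|^2.
$$
Take $F_a=yf(a/m+iy)$ and sum over $f$.
By Lemma \ref{points}, applied for each $b$, and Lemma \ref{count},
the result is $\ll (Nm)^\eps MNm(1+q/N)$, uniformly for $m^{-2}\le y\le m^{-1}$.
The Cauchy--Schwarz inequality for the measure $dy/y$ now yields
$$
\sum_{f\in H(N)}\sum_{r\in U}|B_f(r)|^2
\ll (Nm)^\eps\frac{MN}{m}\Bigl(1+\frac qN\Bigr)=(Nm)^\eps\Bigl(\frac Nq+1\Bigr).\qedhere
$$
\end{proof}

\section{Proof of main theorems}

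We use the following theorem of Shimura \cite{Sh}:
for $\sigma\in\Gal(\overline\Q/\Q)$, we have $L(f,\psi,1)=0$ if and only if
$L(f^\sigma,\psi^\sigma,1)=0$.

Put $e_S=4\prod_{p\in S}p(p-1)$, and let $k_S$ be the union of the fields $\Q(\mu_{e_Sm})$
over all $S$-numbers $m$. It contains the values of all the characters we consider. The group
$$
\Gal(k_S/\Q(\mu_{e_S}))=\prod_{p\in S}(1+e_S\Z_p)
$$
is procyclic, and its subgroup of index $R$ is $\prod_{p\in S}(1+e_SR\Z_p)$.
For $f\in H(N)$, let $R_f$ be the index in this group of the image of
$\Gal(\overline\Q/K_f(\mu_{e_S}))$.
It depends only on the Galois orbit of $f$, and it is an $S$-number dividing $[K_f:\Q]$.
In particular $R_f\le N$.

Let $\psi$ be primitive modulo $m$ and let $R$ be an $S$-number.
We denote by $q$ the conductor of $\psi^{e_SR}$, and by $U$ its kernel in $(\Z/m\Z)^\times$.
The order of a primitive character modulo $p^\nu$, $\nu\ge2$, is divisible by $p^{\nu-2}$.
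Applying this at each $p\in S$, we obtain the following facts.
\begin{itemize}
\item[(a)] The Galois orbit $\Omega$ of $\psi$ has $\gg m$ elements,
and they all define the same $q$ and $U$.
\item[(b)] We have $q\gg m/R$, and $U$ is the inverse image of a subgroup of
$(\Z/q\Z)^\times$ of order $O(1)$.
\end{itemize}
If $R_f=R$, each character $\psi^{1+ke_SR}$, $k\in\Z$, is conjugate to $\psi$ over $K_f$.
Hence we also have:
\begin{itemize}
\item[(c)] If $f\in Z(N,\psi)$ and $R_f=R$, then $L(f,\psi^{1+ke_SR},1)=0$ for all $k$.
The average over $k$ of $\psi^{1+ke_SR}(r)$ is $\psi(r)$ for $r\in U$, and $0$ otherwise.
\end{itemize}

\subsection{Special cases}

We begin with very large conductors, where Rohrlich's argument applies to each form.

\begin{proposition}
\label{pointwise}
If $Z(N,\psi)$ is not empty, then $m\ll N^{5+\eps}$.
\end{proposition}

\begin{proof}
Let $f\in Z(N,\psi)$ and $R=R_f$, so that $q\gg m/N$. We may assume $m\ge N^5$.
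Averaging \eqref{afe} as in (c), we get
$$
0=\sum_{(n\ \mathrm{mod}\ m)\in U}\frac{a_n(f)\psi(n)}{n}e^{-2\pi n/Y}+\sum_{r\in U}\psi(r)K_f(r,Y').
$$
Take $Y=m^{3/2}N^{1/2}$ and $Y'=(mN)^{1/2}$, and isolate the term $n=1$.
By \eqref{ridout} and \eqref{weil},
$$
1\ll m^\eps\Bigl(q^{-1/2}+\frac{Y^{1/2}}{q}+\frac{(mY')^{1/2}}{q}\Bigr)
\ll m^{\eps}N^{5/4}m^{-1/4}.\qedhere
$$
\end{proof}

Next we count the forms with a prescribed value of $R_f$.

\begin{proposition}
\label{fixedR}
For every $S$-number $R$, we have
$$
\sharp\{f\in Z(N,\psi)\mid R_f=R\}\ll N^\eps\Bigl(1+\frac{NR}{m}\Bigr).
$$
\end{proposition}

\begin{proof}
By Proposition \ref{pointwise} we may assume $m\ll N^6$.
By Shimura's theorem, the cardinality $z$ in question is the same for all $\psi'\in\Omega$.
If $f\in Z(N,\psi')$ and $R_f=R$, then (c) and Lemma \ref{fourier} give
$$
\sum_{r\in U}\psi'(r)\bigl(c_f(r)-\delta(r)\bigr)=-1.
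$$
We take squared absolute values, and extend the sum to all $f$ and all characters $\chi$ modulo $m$:
$$
z\cdot\sharp\Omega\le\sum_{f\in H(N)}\sum_{\chi}
\Bigl|\sum_{r\in U}\chi(r)\bigl(c_f(r)-\delta(r)\bigr)\Bigr|^2
=\varphi(m)\sum_{f\in H(N)}\sum_{r\in U}|c_f(r)-\delta(r)|^2.
$$
The assertion follows from (a), (b) and Theorem \ref{key}.
\end{proof}

\subsection{General cases}

\begin{proof}[Proof of Theorem \ref{MT1}]
There are $O(N^\eps)$ $S$-numbers $R\le N$. Sum Proposition \ref{fixedR} over them.
\end{proof}

\begin{corollary}
\label{rank}
For a prime $N\notin S$ and an $S$-number $m$, we have
$$
\mathrm{ord}_{s=1}L(J_0(N)/\Q(\mu_m),s)\ll N^\eps(m+N^2).
$$
\end{corollary}

\begin{proof}
This $L$-function is the product of the $L(f,\psi,s)$, with $f\in H(N)$
and $\psi$ primitive of conductor $m'\mid m$.
Only the $O(N^\eps)$ divisors $m'\ll N^6$ contribute.
For these, each factor vanishes to order $O(\log N)$ by \cite[Proposition 5.7]{IK},
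and there are at most $m'$ characters of conductor $m'$. Apply Theorem \ref{MT1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT2}]
For $p\in S$, let $R_{f,p}$ be the number $R_f$ formed with $\{p\}$ in place of $S$.
It is a power of $p$ dividing $[K_f:\Q]$, so $\prod_{p\in S}R_{f,p}\le N$.
Thus a given $f$ satisfies $R_{f,p}>N^{\eta/2}$ for at most $2/\eta$ primes $p$.
Consequently, for all but at most $4/(\eta\delta)$ primes $p\in S$,
this inequality holds for at most $\frac{\delta}{2}\sharp H(N)$ forms.
Fix such a $p$, and a primitive $\psi$ of $p$-power conductor $m\ge N^\eta$.
By Proposition \ref{fixedR}, the other forms contribute $O(N^{1-\eta/2+\eps})$ elements to $Z(N,\psi)$.
This is less than $\frac{\delta}{2}\sharp H(N)$ for large $N$.
\end{proof}

\section{Modular curves over cyclotomic $\Z_p$-extensions}
\label{curves}

Here we prove Theorem \ref{MT3}.
The argument is of Chabauty type. The passage from a point to a relation among Hecke operators
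modulo $p$ is modelled on the formal immersions of Mazur \cite{Ma} and Kamienny \cite{Km}.
We fix embeddings of $\overline\Q$ into $\C$ and $\C_p$,
and normalize the valuation by $v_p(p)=1$.

Let $n\ge1$ and $G=\Gal(\Q_n/\Q)$.
Choose a generator $\gamma$ of $G$, an element $\sigma_0\in G$ of order $p$,
and a faithful character $\psi$ of $G$, and put $\zeta=\psi(\gamma)$.
The conductor $m$ of $\psi$ is $p^{n+1}$, or $2^{n+2}$ if $p=2$.

\begin{proposition}
\label{many}
Let $N$ be a prime which is large in terms of $p,d$ and $\eps$.
Suppose that $X_0(N)$ has an effective $\Q_n$-rational divisor $D$
of degree at most $d$ with $\sigma_0D\ne D$. Then $\sharp Z(N,\psi)\ge N^{1/2-\eps}$.
\end{proposition}

This implies Theorem \ref{MT3}.
Indeed, let $D$ be the sum of the conjugates of the given point over $\Q_\infty$,
and let $\Q_n$ be its field of definition. We may assume $n\ge1$, and then $\sigma_0D\neq D$.
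Comparing the proposition with Theorem \ref{MT1} for $S=\{p\}$ gives $p^n<m\le N^{3/2+\eps}$.

We need a local lemma. Put $W=W(\overline\F_p)$, $k=W[1/p]$ and $F=k\Q_n$,
so that $\Gal(F/k)=G$. Let $\fm$ be the maximal ideal of $\mathcal O_F$.
By the normal basis theorem, $F^-:=(\sigma_0-1)F$ is a one-dimensional vector space over $k(\zeta)$,
with $\zeta$ acting as $\gamma$. Choose a linear isomorphism $\iota\colon F^-\to k(\zeta)$.

\begin{lemma}
\label{leading}
Let $\mathcal D=\sum[t]$ be an effective $F$-rational divisor of degree at most $d$
in the open unit disc, with $\sigma_0\mathcal D\neq\mathcal D$. For $j\ge 1$, put
$$
\theta_j(\mathcal D):=\iota\Bigl((\sigma_0-1)\sum_{t\in\mathcal D}\frac{t^j}{j}\Bigr).
$$
Then $v_p(\theta_j(\mathcal D))$ attains a finite minimum, and does so only at indices $j\le d$.
\end{lemma}

\begin{proof}
We first note that $v_p(\sigma_0b-b)>1/(p-1)$ for all $b\in\mathcal O_F$.
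Let $\zeta_m$ be a primitive $m$-th root of unity.
For odd $p$, we have $\mathcal O_F\subset W[\zeta_m]$, and $\sigma_0$ extends to an automorphism
which multiplies $\zeta_m$ by a $p$-th root of unity.
This gives the weak inequality, and equality is impossible since $v_p(F^\times)=p^{-n}\Z$.
For $p=2$, we have $\mathcal O_F=W[\varpi]$ with $\varpi=\zeta_m+\zeta_m^{-1}$
and $\sigma_0\varpi=-\varpi$.

Put $g(X)=\prod_{t\in\mathcal D}(1-tX)\equiv1\bmod\fm$, and let $\fm^\nu$ be the ideal generated by
the coefficients of $\sigma_0g-g\neq0$. The inequality above implies
$$
\log\frac{\sigma_0g}{g}\equiv\sigma_0g-g\mod\fm^{\nu+1}.
$$
The coefficient of $X^j$ on the left is $-\iota^{-1}(\theta_j(\mathcal D))$.
So all these coefficients lie in the $W[\zeta]$-lattice $\fm^\nu\cap F^-$.
Those with $j>d$ lie in the sublattice $\fm^{\nu+1}\cap F^-$,
and one with $j\le d$ does not.
Both lattices correspond under $\iota$ to fractional ideals of the discrete valuation ring
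$W[\zeta]$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{many}]
Put $X=X_0(N)$, which is smooth over $W$, and $J=J_0(N)$.
Let $\omega_f$ be the differential attached to $f\in H(N)$.
Since $N$ is prime, these form a basis of the regular differentials.

{\bf Step 1.} We construct a functional modulo $p$ with few independent Hecke translates.
Write $D=\sum D_i$ according to the reductions $x_i\in X(\overline\F_p)$ of its points.
As $p$ is totally ramified in $\Q_n$, each $x_i$ has degree at most $d$ over $\F_p$.
Choose a formal parameter $t_i$ over $W$ at $x_i$, and regard $D_i$ as a divisor in the open unit disc.
We scale $\iota$ so that the least valuation of the numbers
$\theta_{i,j}:=\theta_j(D_i)$ is $0$.
(They vanish if $\sigma_0D_i=D_i$.)
For a regular differential $\omega$ with expansions $\sum_{j\ge1}b_{i,j}t_i^{j-1}dt_i$, put
$$
\theta(\omega):=\sum_{i,j}b_{i,j}\theta_{i,j}.
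$$

Let $\log_\omega\colon J(\C_p)\to\C_p$ be the abelian logarithm attached to $\omega$.
Inside a residue disc, it is computed by termwise integration.
The $k$-linear maps $b\mapsto\sum_{\sigma\in G}\psi(\sigma)^{-1}\sigma b$ and
$b\mapsto\iota((\sigma_0-1)b)$ on $F$ are non-zero and transform by $\psi$, so they are proportional.
As $\sum_\sigma\psi(\sigma)=0$, it follows that
\begin{equation}
\label{resolvent}
\sum_{\sigma\in G}\psi(\sigma)^{-1}\log_\omega\bigl(\sigma D-(\deg D)\infty\bigr)=\kappa\,\theta(\omega)
\end{equation}
for a constant $\kappa\neq0$.

Kato's theorem \cite[Corollary 14.3]{Ka}, together with Shimura's, says that the abelian variety
attached to a newform of weight two with non-zero central value has only finitely many rational points.
Suppose $f\notin Z(N,\psi)$, and apply this to $f\otimes\psi$ and $f\otimes\bar\psi$.
We find that the $\psi$-eigenspace of $G$ in the $f$-part of $J(\Q_n)\otimes\overline\Q$ is zero.
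By \eqref{resolvent}, $\theta(\omega_f)=0$.
Therefore the functionals $\theta\circ T_\ell$, for primes $\ell\nmid pN$,
span a space of dimension at most $\sharp Z(N,\psi)$.
They are integral, so the same bound holds for their reductions
$\bar\theta\circ T_\ell$ on $H^0(X_{\overline\F_p},\Omega^1)$.

From now on we work over $\overline\F_p$. By Lemma \ref{leading},
$\bar\theta$ is the residue pairing with a non-zero system of principal parts
$$
\pi=\Bigl(\sum_{j\le d}\bar\theta_{i,j}t_i^{-j}\Bigr)_i.
$$
If $\alpha,\beta\colon X_0(N\ell)\to X$ are the two degeneracy maps,
then $\bar\theta\circ T_\ell$ is the residue pairing with $\pi_\ell:=\beta_*\alpha^*\pi$.
The poles of $\pi_\ell$ are bounded by the divisor $d\sum_iT_\ell x_i$.

{\bf Step 2.} Put $Y=N^{1/2-\eps/2}$, where we may assume $\eps<1/2$,
and let $\mathcal P$ be the set of primes in $(Y,2Y]$.
We claim that the $\pi_\ell$ are linearly independent for $\ell$ in a subset
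$\mathcal P'$ containing at least half of $\mathcal P$.
If $\pi$ has a pole of order $j$ at a cusp, then $\pi_\ell$ has a pole of order $\ell j$ there,
and the claim is clear.
So assume that $\pi$ has a pole at a non-cuspidal point $x_1=(E_1,C_1)$.

For each non-cuspidal $x_i=(E_i,C_i)$, let $\Lambda_i$ be the lattice of homomorphisms
$E_1\to E_i$ which map $C_1$ into $C_i$, equipped with the degree form. Its rank is $0$, $2$ or $4$.
In the last case, $\Lambda_i\otimes\Z_N$ is isometric, up to a unit factor,
to an Eichler order of level $N$.
The form then has rank two modulo $N$, so that $\Lambda_i$ has covolume $\gg N$
and its sublattices of rank three have covolume $\gg N^{1/2}$.

We count the elements of $\Lambda_i$ of degree $\ell\ell'$ with $\ell,\ell'\in\mathcal P$.
In the plane spanned by the first two successive minima there are $O(1)$ for each pair $(\ell,\ell')$,
because a definite integral binary form represents a product of two primes in $O(1)$ ways.
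If there is one outside this plane, the third minimum is at most $2Y$.
In that case $\Lambda_i$ has only $O(Y^3N^{-1/2}+Y^4N^{-1})$ elements of degree at most $4Y^2$.
In either case the number sought is $O(Y^2/\log^2Y)$.

There are $\asymp Y^2/\log Y$ pairs $(\ell,H)$ with $\ell\in\mathcal P$
and $H\subset E_1$ of order $\ell$. Call such a pair \emph{good} if
\begin{itemize}
\item[(i)] $H$ is not contained in the kernel of a cyclic isogeny
of degree $\ell\ell'$, $\ell'\in\mathcal P$, belonging to some $\Lambda_i$, and
\item[(ii)] $H$ is stable under no automorphism of $E_1$ other than $\pm1$.
\end{itemize}
Condition (i) fails for $O(Y^2/\log^2Y)$ pairs, and (ii) fails for $O(1)$ subgroups for each $\ell$.
Hence the set $\mathcal P'$ of primes occurring in a good pair contains at least half of $\mathcal P$.

Let $(\ell,H)$ be good, and let $y\in X$ be the quotient of $x_1$ by $H$.
Suppose that $y$ is also the quotient of some $x_i$ by a subgroup $H'$ of order $\ell'\in\mathcal P$.
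Any isomorphism between the two quotients gives an element
$$
E_1\to E_1/H\simeq E_i/H'\to E_i
$$
of $\Lambda_i$ of degree $\ell\ell'$. By (i) it is not cyclic, so $\ell'=\ell$ and it is $\ell$
times an isomorphism $x_1\simeq x_i$ carrying $H$ to $H'$.
Thus $(x_i,H')=(x_1,H)$ in $X_0(N\ell)$.
The same argument and (ii) show that $y$ has no automorphism other than $\pm1$,
so $\beta$ is \'etale at $(x_1,H)$.
It follows that $\pi_\ell$ has a pole at $y$, while $\pi_{\ell'}$ has none for $\ell'\ne\ell$.
This proves the claim.

{\bf Step 3.} Suppose that the functionals $\bar\theta\circ T_\ell$, $\ell\in\mathcal P'$,
satisfy a non-trivial linear relation.
The corresponding combination of the $\pi_\ell$ is non-zero by Step 2.
By Serre duality, it is the system of principal parts of a rational function.
Hence the divisor $\Delta=d\sum_{\ell\in\mathcal P'}\sum_iT_\ell x_i$ satisfies $h^0(\Delta)\ge2$.
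It has degree $O(Y^2)$ and is rational over $\F_Q$, where $Q=p^{2\cdot d!}$.
So there is a non-constant map $X\to\mathbb P^1$ over $\F_Q$ of degree $O(Y^2)$,
and therefore $\sharp X(\F_Q)\ll Y^2=N^{1-\eps}$.
On the other hand, as observed by Ogg \cite{Og},
$X$ has at least $(p-1)(N+1)/12$ supersingular points, all rational over $\F_{p^2}$.
This is a contradiction for large $N$. By Step 1 we conclude that
$$
\sharp Z(N,\psi)\ge\sharp\mathcal P'\ge N^{1/2-\eps}.\qedhere
$$
\end{proof}

\end{document}
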